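\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\op}[1]{\mathrm{#1}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\ubo}{\underline{bo}}
\newcommand{\ubu}{\underline{bu}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uBP}[1]{\underline{BP\langle #1\rangle}}

\title{Untwisting Morava K-theory on connective covers\\ of Lie groups by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sati and Yarosh showed that the canonically twisted Morava K-homology of the higher connective
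covers of the stable orthogonal and unitary groups, and of their classifying spaces, agrees with
the untwisted homology. Their proof rests on the computation of the Morava K-theory of these
covers by Kitchloo, Laures and Wilson, and by Ravenel, Wilson and Yagita. We give a short proof
that needs no such computation. We factor a tautological twist through at most five spectra whose
homotopy alternates between odd and even degrees, and then apply obstruction theory on a few spaces
with even cells. This shows that the canonical twists are themselves nullhomotopic, at the integral
and mod 2 stages alike. At the four remaining stages the twisted homology vanishes for reasons of
connectivity.
\end{abstract}

\tableofcontents

\section{Introduction}

Each stage of a Whitehead tower carries a distinguished cohomology class, the one that is killed in
passing to the next stage. When a cohomology theory can be twisted by this class, it is natural to
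ask whether the twist has any effect. We consider this question for Morava K-theory $K(n)$ at the
prime 2, with $n\geq 1$, and for the towers over $\op{O}$, $\op{U}$, $\op{BO}$ and $\op{BU}$.

\medskip
Let $G$ be one of these four spaces and let $G\cov{m}$ be its $(m-1)$-connected cover. We index
the stages by those $m$ for which $\pi=\pi_mG$ is nonzero, so that $\pi$ is $\Z$ or $\Z/2$. Each
stage sits in a fiber sequence
\begin{equation}\label{eq:stage}
K(\pi,m-1)\longrightarrow G\cov{m+1}\longrightarrow G\cov{m}\xrightarrow{\ \tau\ }K(\pi,m)\;.
\end{equation}
Sati and Westerland \cite{SW} constructed a universal twist $u:K(\Z,n+2)\to \op{BGL}_1K(n)$, and
Sati and Yarosh \cite{SY} its mod 2 variant $u:K(\Z/2,n+1)\to\op{BGL}_1K(n)$. The \emph{canonical
twist} of $G\cov{m}$ is $u\tau$. Its height is $n=m-2$ if $\pi=\Z$ and $n=m-1$ if $\pi=\Z/2$, and it
is defined when this number is positive.

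\medskip
The main theorem of \cite{SY} says that, apart from the bottom of the towers, the canonical twist
does not change Morava K-homology. It is announced there as Theorem 2 and made precise in
Theorems 15, 19 and 28. We prove the following statement, which contains all three.

\begin{theorem}[Untwisting of the connective covers]\label{thm:main}
Let $X$ be one of the stages
\[
\op{BO}\cov{m}\ (m\geq 8),\qquad \op{O}\cov{m}\ (m\geq 7),\qquad
\op{BU}\cov{m}\ (m\geq 2),\qquad \op{U}\cov{m}\ (m\geq 5).
\]
For every $n\geq1$ and every map $u:K(\pi,m)\to\op{BGL}_1K(n)$, the twist
$u\tau:X\to\op{BGL}_1K(n)$ is nullhomotopic. In particular,
\[
K(n)_*(X;u\tau)\cong K(n)_*(X)\qquad\text{and}\qquad K(n)^*(X;u\tau)\cong K(n)^*(X)\;.
\]
\end{theorem}

Exactly four stages with a canonical twist are missing from this list, and none of them can be added.

\begin{proposition}[Vanishing at the bottom of the towers]\label{prop:low}
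With the canonical twists,
\[
K(1)_*(\op{SU};u\tau)=K(1)_*(\op{Spin};u\tau)=K(1)_*(\op{BSO};u\tau)=0,
\qquad K(2)_*(\op{BSpin};u\tau)=0\;.
\]
\end{proposition}

The cases of BSpin and BSO are \cite[Proposition 20, Corollary 29]{SY}; for SU and Spin compare
Douglas \cite{Do}. The announcement \cite[Theorem 2]{SY} names only BSpin as an exception, and it
should be read as excluding all four.

\medskip
The proof in \cite{SY} starts from the fact that \eqref{eq:stage} induces a short exact sequence of
Hopf algebras in $K(n)$-homology. It then applies the Milnor--Moore theorem and two universal
coefficient theorems, one integral and one mod 2. The difficulty lies in the exact sequences. In the
orthogonal case they are a main result of Kitchloo, Laures and Wilson \cite[Theorem 1.3]{KLW},
obtained by computing the Morava K-theory of every space in four $\Omega$-spectra. In the unitary
case they come from Ravenel, Wilson and Yagita \cite{RWY}.

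\medskip
We replace these computations by a parity argument, Proposition \ref{prop:parity}, which takes less
than a page and does not involve Morava K-theory. The idea is to compare $G\cov{m+1}$ with a fixed
low stage $B$, namely BString, String, BSU or $\op{U}\cov5$. The fiber $F$ of $G\cov{m+1}\to B$ is a
finite Postnikov system. The units in the group algebras of $F,\Omega F,\Omega^2F,\dots$ over Morava
E-theory give spectra whose homotopy is alternately odd and even, and the twist of $B$ defined by
this bundle factors through them. For BString five such spectra force the twist to be null, and in
the other cases two suffice.

Besides standard properties of Morava E-theory, we use two general theorems: that of Wilson
\cite{Wi} on spaces with even cells, and that of Hopkins, Ravenel and Wilson \cite{HRW} on finite
Postnikov systems. No result of \cite{KLW}, \cite{RWY}, \cite{SW} or \cite{SY} enters the proof of
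Theorem \ref{thm:main}.

\medskip
Several of the ideas have earlier sources. Passing from $bu$ to spaces with even cells through the
spectra $BP\cov{h}$ is a device found in \cite{RWY}\cite{KW}\cite{CHY}. The study of a connective
cover through a finite Postnikov fiber also goes back to \cite{RWY}, and the fibrations relating $bo$
and $bu$ are exploited in \cite{KLW}. Delooping a map to a space of units until its source has even
cells is the method of Chadwick and Mandell \cite{CM}; see \cite{QZ} for a recent use of Wilson's
spaces in orientation theory. Proposition \ref{prop:parity} is modelled on the ghost lemma \cite{Ch}.
What we add is the alternating chain of unit spectra and the observation that it is long enough.

\medskip
Section \ref{sec:background} states the results that we quote. In Section \ref{sec:parity} we prove
the parity statement, and in Section \ref{sec:units} we construct the chain to which it applies.
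Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Proposition \ref{prop:low} in
Section \ref{sec:low}.

\section{Morava K-theory, its twists, and spaces with even cells}
\label{sec:background}

Fix $n\geq1$. Write $K=K(n)$, an $A_\infty$ ring with $K_*=\F_2[v_n^{\pm1}]$, and let $E$ be Morava
E-theory of height $n$ at the prime 2. For a spectrum $Y$ put $\underline{Y}_j=\Omega^\infty\Sigma^jY$.
Maps of spaces are pointed. Fibers, actions and orbits are understood in the homotopy coherent sense.

\subsection{Twisted Morava K-theory}

A twist $t:X\to\op{BGL}_1K$ classifies a local system of free $K$-modules of rank one on $X$, and $t$
is null if and only if this local system is trivial. The colimit of the local system is the Thom
spectrum $X^t$. One defines $K_*(X;t)=\pi_*X^t$, and dually for cohomology \cite{ABGHR}\cite{SW}.
Since $K^{\rm op}$ is again a Morava K-theory, it does not matter on which side $K$ acts.

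\medskip
If $A$ is a loop space, a twist $u:BA\to\op{BGL}_1K$ amounts to a $K$-module $L\simeq K$ with an
action of $A$. If $\tau:X\to BA$ classifies the principal bundle $P\to X$, then
\[
X^{u\tau}\simeq P_+\wedge_AL\simeq (K\wedge P_+)\wedge_{K\wedge A_+}L\;.
\]
For any $A$-space $P$ we therefore have the K\"unneth spectral sequence \cite[Theorem IV.4.1]{EKMM}
\begin{equation}\label{eq:kunneth}
\op{Tor}^{K_*A}(K_*P,\pi_*L)\ \Longrightarrow\ \pi_*(P_+\wedge_AL)\;.
\end{equation}
Because $K_*$ is a graded field, every $K$-module is a wedge of suspensions of $K$, and a module map
$K\to M$ that is nonzero on homotopy groups has a retraction.

\subsection{Finite Postnikov systems}

\begin{theorem}[{\cite[Theorem 2.1]{HRW}}]\label{thm:HRW}
Let $F$ be a simply connected infinite loop space whose homotopy groups are finitely generated and
vanish above degree $q$. Then:

\noindent{\bf (i)} $K_*F$ is concentrated in even degrees.

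\noindent{\bf (ii)} The map $K(\pi_qF,q)\to F$ is injective on $K$-homology.
\end{theorem}

The cited theorem gives a natural filtration of $K_*F$ by sub-Hopf algebras, starting from the top
homotopy group, with quotients $K_*K(\pi_iF,i)$. These quotients are even by \cite{RW} and, for the
prime 2, \cite[Appendix]{JW}. The failure of $K$ to be commutative is measured by an operation of
odd degree \cite{Wu}, so by (i) the Hopf algebra $K_*F$ is commutative.

\begin{theorem}[{\cite{GH}, \cite[Proposition 8.4]{HS}}]\label{thm:E}
The spectrum $E$ is a $K$-local $E_\infty$ ring. If $M$ is a spectrum with $K_*M$ concentrated in even
degrees, then $\pi_*L_K(E\wedge M)$ is concentrated in even degrees.
\end{theorem}

\subsection{Spaces with even cells}

Say that a connected space has \emph{even cells} if its $\Z_{(2)}$-homology is free and concentrated
in even degrees.

\begin{theorem}[{\cite{Wi}; see also \cite[Section 2]{CHY}}]\label{thm:wilson}
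At the prime 2, the space $\uBP{h}_j$ has even cells if $j$ is even and $2\leq j\leq 2^{h+2}-2$.
\end{theorem}

For $h=1,2,3$ the bounds are $6$, $14$ and $30$. Let $bo$ and $bu$ be connective real and complex
K-theory, so that $bu_{(2)}=BP\cov1$ and
\[
\ubu_2=\op{BU},\qquad \ubu_4=\op{BSU},\qquad \ubu_5=\op{U}\cov5,\qquad
\ubo_7=\op{String},\qquad \ubo_8=\op{BString}\;.
\]

The space $\ubo_6$ also has even cells. By Bott periodicity it is the 2-connected cover of
$\op{SO}/\op{U}$, hence the circle bundle whose Euler class generates $H^2(\op{SO}/\op{U};\Z)$.
Classically $H^*(\op{SO}/\op{U};\F_2)=\F_2[e_2,e_6,e_{10},\dots]$ with $|e_i|=i$
\cite[Chapter III]{MT}. The Gysin sequence gives $H^*(\ubo_6;\F_2)=\F_2[e_6,e_{10},\dots]$, which
suffices because $\ubo_6$ has finite type.

\medskip
The Wood cofiber sequence $bo\to bu\to\Sigma^2bo$ and the cofiber sequences
$\Sigma^{2^{h+1}-2}BP\cov h\xrightarrow{v_h}BP\cov h\to BP\cov{h-1}$ give four fiber sequences.
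The boxed spaces have even cells.
\begin{gather}
\boxed{\ubo_6}\longrightarrow\boxed{\ubu_6}\longrightarrow\ubo_8\;,\label{eq:a}\\
\boxed{\uBP3_{30}}\longrightarrow\boxed{\uBP3_{16}}\longrightarrow\uBP2_{16}\;,\label{eq:b}\\
\uBP2_{16}\longrightarrow\boxed{\uBP2_{10}}\longrightarrow\uBP1_{10}\;,\label{eq:c}\\
\ubo_8\longrightarrow\ubu_8\longrightarrow\ubo_{10}\;.\label{eq:d}
\end{gather}

\section{Twisted Morava K-theory of the Whitehead towers}

\subsection{Maps into alternating chains}
\label{sec:parity}

Say that a space has \emph{odd homotopy} if it is simply connected and its homotopy groups are
$\Z_{(2)}$-modules that vanish in even degrees.

\begin{lemma}[Obstructions and descent]\label{lem:basic}
{\bf (i)} Every map from a space $Z$ with even cells to a space $V$ with odd homotopy is null.

\noindent{\bf (ii)} Let $X'\to Z\to X$ be a fiber sequence and let $f:X\to V$ be any map that is null
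on $Z$. Then $\Omega f$ factors as $\Omega X\to X'\to\Omega V$.
\end{lemma}

\begin{proof}
For (i), the obstruction groups $\widetilde H^j(Z;\pi_jV)$ are all zero. For (ii), a nullhomotopy
gives a map from the arrow $Z\to X$ to the arrow $*\to V$. Take the induced map of homotopy fibers.
\end{proof}

\begin{definition}
An \emph{alternating chain of length $k$} is a sequence $W^k\to\dots\to W^2\to W^1$ of simply
connected 2-local spectra such that $\pi_*W^i$ is concentrated in degrees congruent to $i$ mod $2$.
\end{definition}

Thus the space $\uW^i_j$, for $j\geq 0$, has odd homotopy whenever $i+j$ is odd.

\begin{proposition}[Parity]\label{prop:parity}
Let $(Y,k)$ be one of the pairs
\[
(\Sigma^4bu,1),\qquad(\Sigma^5bu,2),\qquad(\Sigma^7bo,2),\qquad(\Sigma^8bu,3),\qquad(\Sigma^8bo,5)\;.
\]
For every alternating chain of length $k$ and every map of spectra $f:Y\to W^k$, the induced map of
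spaces $\underline Y_0\to\uW^1_0$ is null.
\end{proposition}

\begin{proof}
Write $f_j$ for the map induced by $f$ on $j$th spaces, so that $f_j=\Omega f_{j+1}$.

\medskip
\noindent\emph{Length 1.} The space $\ubu_4$ has even cells, so Lemma \ref{lem:basic}(i) applies.

\medskip
\noindent\emph{Length 2.} We prove slightly more:
\begin{itemize}
\item[$(*)$] If $X$ is $\ubu_6$, $\ubo_8$ or $\uBP2_{16}$, and $g:X\to\uW^2_1$ is any map of spaces,
then the composite $\Omega X\xrightarrow{\Omega g}\uW^2_0\to\uW^1_0$ is null.
\end{itemize}
In each case there is a fiber sequence $X'\to Z\to X$ in which $X'$ and $Z$ have even cells: take
$*\to\ubu_6\to\ubu_6$, or \eqref{eq:a}, or \eqref{eq:b}. Since $\uW^2_1$ has odd homotopy, $g$ is null
on $Z$, and so $\Omega g$ factors through $X'$. Since $\uW^1_0$ has odd homotopy, every map
$X'\to\uW^1_0$ is null. This proves $(*)$. Taking $g=f_1$ settles $\Sigma^5bu$ and $\Sigma^7bo$.

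\medskip
\noindent\emph{Length 3.} As $W^3$ is 2-local, we may replace $bu$ by $BP\cov1$. The target of
$f_2:\uBP1_{10}\to\uW^3_2$ has odd homotopy, so $f_2$ is null on the middle space of \eqref{eq:c}.
Hence $f_1$ factors through a map $g:\uBP2_{16}\to\uW^3_1$, and $f_0$ factors through $\Omega g$.
Now apply $(*)$ to the composite of $g$ with $\uW^3_1\to\uW^2_1$.

\medskip
\noindent\emph{Length 5.} Let $f'$ be the composite $\Sigma^8bo\to W^5\to W^3$. The restriction of
$f'_2:\ubo_{10}\to\uW^3_2$ to the middle space of \eqref{eq:d} is obtained by applying $\Omega^\infty$ to
\[
\Sigma^8bu\longrightarrow\Sigma^{10}bo\xrightarrow{\Sigma^2f}\Sigma^2W^5\longrightarrow
\Sigma^2W^4\longrightarrow\Sigma^2W^3\;.
\]
The last three terms form an alternating chain of length 3, so this restriction is null by the
previous case. Hence $f'_1$ factors through a map $g:\ubo_8\to\uW^3_1$, and $f'_0$ factors through
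$\Omega g$. Again apply $(*)$ to the composite of $g$ with $\uW^3_1\to\uW^2_1$.
\end{proof}

\subsection{Units of group algebras}
\label{sec:units}

For a 0-connected spectrum $T$, consider the completed group algebra
\[
R(T)=L_K\big(E\wedge(\Omega^\infty T)_+\big)\;.
\]
It is an $E_\infty$ ring, functorial in $T$, and it has $R(0)=E$ as a retract. Let $sl_1$ denote the
0-connected cover of the spectrum of units $gl_1$, and put
\[
\mathcal U(T)=\op{fib}\big(sl_1R(T)\to sl_1R(0)\big)\;.
\]
This spectrum is 0-connected and 2-local, and for $i>0$ the group $\pi_i\,\mathcal U(T)$ is a summand
of $\pi_iR(T)$.

The canonical ring map $\Sigma^\infty(\Omega^\infty T)_+\to R(T)$ is adjoint to a map
$T\to gl_1R(T)$ \cite{ABGHR}. Since $T$ is 0-connected this lands in $sl_1R(T)$, and naturality for
$T\to0$ lifts it to a natural map $\varepsilon_T:T\to\mathcal U(T)$.

Since $\mathcal U(0)=0$, applying $\mathcal U$ to the pushout square that defines $\Sigma T$ gives a
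map $\alpha:\Sigma\,\mathcal U(T)\to\mathcal U(\Sigma T)$. Naturality of $\varepsilon$ on the same
square gives
\begin{equation}\label{eq:assembly}
\alpha\circ\Sigma\varepsilon_T\simeq\varepsilon_{\Sigma T}\;.
\end{equation}

\begin{proposition}[Triviality of the tautological twist]\label{prop:taut}
Let $B$ be $\op{BSU}$, $\op{U}\cov5$, $\op{String}$ or $\op{BString}$. Let $P=B\cov{m+1}$, and let
$F\to P\to B$ be the principal fibration classified by the $m$th Postnikov section $B\to BF$.
Put $R=L_K(E\wedge F_+)$. Then the canonical map $\Sigma^\infty F_+\to R$ extends to an
$F$-equivariant map
\[
\rho:\Sigma^\infty P_+\longrightarrow R\;.
\]
\end{proposition}

\begin{proof}
We have $B=\Omega^\infty Y$, where $(Y,k)$ is respectively $(\Sigma^4bu,1)$, $(\Sigma^5bu,2)$,
$(\Sigma^7bo,2)$ or $(\Sigma^8bo,5)$. Let $Q$ be the $m$th Postnikov section of $Y$, so that
$F=\Omega^\infty\Sigma^{-1}Q$ and $R=R(\Sigma^{-1}Q)$. Set
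\[
W^i=\Sigma^i\,\mathcal U(\Sigma^{-i}Q),\qquad 1\leq i\leq k\;.
\]
In all four cases $\Sigma^{-k}Y$ is 2-connected. So Theorem \ref{thm:HRW}(i) applies to each space
$\Omega^\infty\Sigma^{-i}Q$, and by Theorem \ref{thm:E} each $\mathcal U(\Sigma^{-i}Q)$ has its homotopy
in even degrees. The maps $\Sigma^i\alpha:W^{i+1}\to W^i$ therefore form an alternating chain of
length $k$.

By \eqref{eq:assembly}, the map $\Sigma\varepsilon:Q\to W^1$ is the composite of
$\Sigma^k\varepsilon:Q\to W^k$ with this chain. Proposition \ref{prop:parity} now shows that
$Y\to Q\to W^1\to\Sigma\, sl_1R$ is null on zeroth spaces. That is,
\[
B\longrightarrow BF\longrightarrow\op{BSL}_1R
\]
is null. A pointed nullhomotopy trivializes the principal bundle $P\times_F\op{SL}_1R$, extending its
given trivialization over the base point. We obtain an $F$-equivariant map
$P\to\op{SL}_1R\subset\Omega^\infty R$ that extends the canonical map on $F$. Its adjoint is $\rho$.
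\end{proof}

\subsection{Untwisting the connective covers}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $\op{BGL}_1K$ has odd homotopy, so the case $X=\op{BU}$ is Lemma \ref{lem:basic}(i). Every
other $X$ on the list is $B\cov m$ for one of the four spaces $B$ of Proposition \ref{prop:taut}. Take
$P$, $F$, $R$ and $\rho$ from that proposition, and let $A=K(\pi,m-1)\to F$ be the inclusion of the
top Postnikov layer. Since $X=B\times_{BF}BA$, restricting the action of $F$ to $A$ makes $P\to X$
the principal bundle classified by $\tau$. Let $L\simeq K$ be the module with $A$-action defined by $u$.

The inclusion of the fiber over the base point into the Thom spectrum factors as
\[
L=A_+\wedge_AL\xrightarrow{\ i\ }F_+\wedge_AL\xrightarrow{\ j\ }P_+\wedge_AL=X^{u\tau}\;.
\]
We claim that $i$ and $j$ are injective on homotopy groups.

\medskip
By Theorem \ref{thm:HRW}(ii), $K_*A$ is a sub-Hopf algebra of $K_*F$. A commutative Hopf algebra over a
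field is faithfully flat over any sub-Hopf algebra \cite[\S14.1]{Wa}, and this applies over $K_*$ on
setting $v_n=1$. By flatness and \eqref{eq:kunneth}, $i$ induces the natural map
$\pi_*L\to K_*F\otimes_{K_*A}\pi_*L$. By faithful flatness this map is injective.

\medskip
The localization map $E\wedge F_+\to R$ is $A$-equivariant, and it becomes an equivalence after
smashing with $L\simeq K$. Taking orbits gives $R\wedge_AL\simeq E\wedge(F_+\wedge_AL)$. As $\rho$
extends the canonical map, the composite
\[
F_+\wedge_AL\xrightarrow{\ j\ }P_+\wedge_AL\xrightarrow{\ \rho\wedge_AL\ }R\wedge_AL\simeq
E\wedge(F_+\wedge_AL)
\]
is induced by the unit of $E$. Now $F_+\wedge_AL$ is a wedge of suspensions of $K$, and
$K_*\to\pi_*(E\wedge K)$ is injective, being a ring map from a graded field to a nonzero ring. So the
composite is injective on homotopy groups, and therefore so is $j$.

\medskip
It follows that the $K$-module map $ji$ has a retraction $X^{u\tau}\to L$. Since $X^{u\tau}$ is the
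colimit of the local system classified by $u\tau$, this retraction is a map from that local system to
the constant one with fiber $L$. It is an equivalence over the base point, hence over every point,
as $X$ is connected. The local system is thus trivial, and $u\tau$ is null.
\end{proof}

\begin{remark}[Relation to the exact sequences]
Applying $K$-homology to $\rho$ shows in the same way that $K_*F\to K_*P$ is injective, and hence
so is $K_*K(\pi,m-1)\to K_*\big(B\cov{m+1}\big)$. For these stages we thus recover, at every height,
the injectivity in the exact sequences that \cite{SY} quotes from \cite{KLW} and \cite{RWY}.
\end{remark}

\subsection{Vanishing at the bottom of the towers}
\label{sec:low}

Only here do we need to know something about the universal twists. Let $A$ be $K(\Z/2,n)$ or
$K(\Z,n+1)$. For $0\leq i<n$, the generator $a_{(i)}$ of $\widetilde K_{2^{i+1}}(\RP^\infty)$ is carried
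by the skeleton $\RP^{2^{i+1}}$. Let $b\in\widetilde K_*A$ be the image of
$a_{(0)}\times\dots\times a_{(n-1)}$ under the cup product map
\[
C_n=\RP^2\times\RP^4\times\dots\times\RP^{2^n}\longrightarrow K(\Z/2,n)\;,
\]
followed by the Bockstein if $A=K(\Z,n+1)$. This is the Ravenel--Wilson generator \cite{RW} denoted
$a_0$, respectively $b_0$, in \cite{SY}. By the definition of the universal twists
\cite{SW}\cite{SY}, it acts on $\pi_*L$ as multiplication by $v_n$.

\begin{proof}[Proof of Proposition \ref{prop:low}]
Let $A\to P\to X$ be the fibration \eqref{eq:stage}. For $X=\op{SU}$, $\op{Spin}$ or $\op{BSO}$ we have
$n=1$ and $\dim C_1=2$, while $P$ is 3-connected. For $X=\op{BSpin}$ we have $n=2$ and $\dim C_2=6$,
while $P=\op{BString}$ is 7-connected. In every case $C_n\to A\to P$ is null, so $b$ maps to zero in
$K_*P$.

We finish as in \cite{SY}. The group $A$ acts on $P$ by multiplication through the loop map $A\to P$,
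so the central element $b$ of $K_*A$ acts as zero on $K_*P$. It acts invertibly on $\pi_*L$. All the
Tor groups in \eqref{eq:kunneth} therefore vanish, and so does $K_*(X;u\tau)$.
\end{proof}

\end{document}
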